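\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\St}{\mathcal S}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Homoclinic orbits near a Hamiltonian $0^2\I\om$ resonance:\\
the whole Lyapunov family, both signatures, and the fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

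\begin{document}
\maketitle

\begin{abstract}
We determine which Lyapunov orbits have homoclinic connections near a $0^2\I\om$ resonance of a Hamiltonian system with two degrees of freedom. The Hamiltonian is only assumed to be $C^3$. In the definite case, every hyperbolic orbit of short period in a neighborhood independent of the parameter has infinitely many connections. J\'ez\'equel, Bernard and Lombardi obtained one connection, for analytic Hamiltonians and areas below a power of the parameter. In the indefinite case, the number of connections is zero, one or infinite according to the position of the area relative to a threshold, which we express in terms of the separatrix splitting. We also treat the fixed point itself. Almost every family has no connection to it, whatever the parameter and the number of loops. On the other hand, every reversible definite family has one, with at most two loops, along a sequence of parameters tending to the resonance.
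\end{abstract}

\section{Introduction}

Consider a family $H_\lb$ of Hamiltonians with two degrees of freedom and an equilibrium at the origin. A \emph{$0^2\I\om$ resonance} occurs at $\lb=0$ when two eigenvalues meet at zero in a Jordan block while the other two stay on the imaginary axis. On one side of the resonance the origin is a saddle-center, and its center manifold is filled with the Lyapunov periodic orbits. The truncated normal forms have homoclinic loops to the origin and to each small Lyapunov orbit. We ask which of these objects keep a homoclinic connection in the full system, if the connection may go around the loop several times.

The answer depends on the Hessian of $H_0$ at the origin. We speak of the \emph{definite case} when it is semi-definite, and of the \emph{indefinite case} otherwise.

\subsection{Connections with one loop, and water waves}

The resonance appears in the study of capillary-gravity waves, where connections to periodic orbits are solitary waves with oscillating tails. For analytic reversible vector fields, Lombardi \cite{Lo} showed that reversible one-loop connections exist down to an exponentially small amplitude, and generically not down to zero; see also \cite{IL}.

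For analytic Hamiltonians, Gelfreich and Lerman \cite{GL} give an asymptotic formula for the splitting of the separatrices of the equilibrium, with a sketch of proof. They note that it yields connections to exponentially small periodic orbits. They also state the expectation that a generic reversible Hamiltonian family has multi-loop connections to the equilibrium for a sequence of parameters tending to $0$.

\subsection{Connections with several loops near a saddle-center}

Following Conley \cite{Co}, one can look for connections by iterating a return map and using conservation of area. Bernard, Grotta Ragazzo and Salom\~ao \cite{BGS} did so with the help of a KAM curve. J\'ez\'equel, Bernard and Lombardi \cite{JBL} carried this method over to the resonance. For \emph{analytic} families in the \emph{definite} case, they proved that each Lyapunov orbit of area $0<a<C_0\lb^{\ell_0}$ has a connection, for some integer $\ell_0$. They leave open the existence of multi-loop connections to the origin, and suggest that the number of loops grows as $a\to0$. They state without proof that the phenomenon is absent in the indefinite case. They also point out that the reduced water wave system is neither analytic nor definite.

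De Paulo and Salom\~ao \cite{PS1,PS2} use pseudoholomorphic curves in place of KAM theory. For an analytic Hamiltonian whose critical level contains a strictly convex singular sphere, they obtain infinitely many connections to each sufficiently small Lyapunov orbit. One of their examples is the cubic model of the definite resonance. Their result gives no range of areas and does not concern connections to the equilibrium. See \cite{LS} for a recent application of that method.

Multi-loop connections to a saddle-center were studied in unfoldings of an existing loop in \cite{MHO,KL,GR}. In a singular limit, Baldom\'a, Giralt and Guardia \cite{BGG} found two-loop connections to the point $L_3$ of the restricted three-body problem for a sequence of mass ratios. Their proof uses an asymptotic formula for the splitting with a nonzero Stokes constant.

\subsection{Connections for the Hamiltonian $0^2\I\om$ resonance}

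Let $\BB$ be an open ball centered at the origin of the symplectic space $(\R^4,\Omega)$. We assume the following throughout.
\begin{itemize}
\item[(H0)] The map $\lb\mapsto H_\lb$ is continuous from $[0,\lb_1]$ to $C^3(\overline\BB)$.
\item[(H1)] $H_\lb(0)=0$ and $dH_\lb(0)=0$.
\item[(H2)] For $\lb=0$ the linearized vector field has two nonzero eigenvalues $\pm\I\om_0$, with $\om_0$ real, and a non-semisimple double eigenvalue $0$ with eigenvector $u_0$.
\item[(H3)] For $\lb>0$ its eigenvalues are $\pm\nu(\lb)$ and $\pm\I\om(\lb)$, with $\nu>0$ and $\om\in\R\setminus\{0\}$.
\item[(H4)] $D^3H_0(0)[u_0,u_0,u_0]\neq0$.
\end{itemize}
These conditions hold for the families of \cite{JBL}, where $\nu^2$ is of order $\lb$. After a translation they also hold for those of \cite{GL}. The class $C^3$ is the lowest in which (H4) makes sense.

Call a periodic orbit \emph{short} if its period is at most $3\pi/|\om_0|$. Connections are counted as orbits, that is, up to time translation.

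\begin{thm}\label{T1}
In the definite case, for every neighborhood $U$ of the origin there are a neighborhood $U'$ and $\lb_0>0$ with the following property. For $0<\lb\le\lb_0$, every hyperbolic short orbit of $H_\lb$ contained in $U'$ has infinitely many homoclinic connections contained in $U$.
\end{thm}

The next theorem gives a finer description near the origin, in both cases. In the normal form coordinates $(q,p,z)\in\R^2\times\CC$ of Proposition \ref{PNF}, the unstable and stable separatrices of the origin cross $\{p=0\}$ at the far end of the loop. Let $\delta(\lb)$ be the distance between the $z$-coordinates of the two crossing points. Loops are counted by the crossings of a section, as made precise in Section \ref{SStructure}.

\begin{thm}\label{T2}
Let $U$ be a small enough neighborhood of the origin. There are $c_0,C,\lb_0>0$ such that, for $0<\lb\le\lb_0$, the Lyapunov orbits $\PP^a_\lb$ of symplectic area $a\in(0,c_0\nu^4]$ exist and are short and hyperbolic. Put $\PP^0_\lb=\{0\}$. Let $N(a,\lb)$ be the least number of loops of a connection to $\PP^a_\lb$ in $U$, with $N=\infty$ if there is none. There is a threshold
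\[
a_*(\lb)=\frac\pi4\,\delta(\lb)^2\bigl(1+O(\nu^2)\bigr)=o(\nu^6)
\]
such that, for $0\le a\le c_0\nu^4$:
\begin{enumerate}
\item $N(a,\lb)=1$ if and only if $a\ge a_*$.
\item In the definite case, $N(a,\lb)\le C\nu^6/a$ for $0<a\le a_*$, and $N(a,\lb)\to N(0,\lb)$ as $a\to0$.
\item In the indefinite case, $\PP^a_\lb$ has no connection in $U$ if $a<a_*$, exactly one if $a=a_*$, and infinitely many if $a>a_*$. The conclusion of Theorem \ref{T1} holds for all hyperbolic short orbits other than the $\PP^a_\lb$ with $a\le a_*$.
\end{enumerate}
\end{thm}

It remains to decide whether $N(0,\lb)$ is finite. Fix an integer $k\ge4$ and $\eps>0$, and consider the entire functions
\[
G_\mu(x)=\sum_{m\in\mathbb N^4,\ |m|\ge k}\mu_m\frac{x^m}{|m|!},
\]
where the $\mu_m$ are independent and uniformly distributed in $[-\eps,\eps]$. Adding $G_\mu$ to $H_\lb$ preserves (H0)--(H4) and the signature. We call the family \emph{reversible} if $H_\lb\circ S=H_\lb$ for a linear involution $S$ with $S^*\Omega=-\Omega$.

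\begin{thm}\label{T3}
\begin{enumerate}
\item If $\lb\mapsto H_\lb$ is $C^1$, then for almost every $\mu$ there is no $\lb\in(0,\lb_1]$ for which $H_\lb+G_\mu$ has a connection to the origin in $\BB$.
\item If the family is reversible and definite, there is a sequence $\lb_n\to0$ of positive parameters with $N(0,\lb_n)\le2$.
\item If $\lb\mapsto H_\lb$ is $C^1$ and reversible, then for almost every $\mu$ there are at most countably many $\lb$ for which $H_\lb+G_\mu+G_\mu\circ S$ has an $S$-invariant connection to the origin in $\BB$.
\end{enumerate}
\end{thm}

Theorem \ref{T3} answers the question of \cite{JBL} about the origin. For the definite families in (i), Theorem \ref{T2} shows that the number of loops does tend to infinity as $a\to0$, for every small $\lb$. Part (ii) proves the existence expected in \cite{GL}: if $\delta(\lb)\ne0$ for all small $\lb$, these connections have exactly two loops. No information on the size of the splitting is needed. By Theorem \ref{T2}(iii), multi-loop connections to the origin never occur in $U$ in the indefinite case.

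The restrictions in Theorem \ref{T1} are necessary, even for analytic families. The origin cannot be included, by Theorem \ref{T3}(i). Definiteness cannot be dropped, because the same statement gives $a_*>0$ for almost every family. As for hyperbolicity, take $R=0$ in \eqref{NF} below. The Lyapunov family is then given by $p=0$ and $\nu^2q-q^2=ba/(2\pi)$. If $b>0$, it folds at $a=\pi\nu^4/(2b)$, and from the fold on its orbits have no connection. In particular the order $\nu^4$ in Theorem \ref{T2} is optimal. If $b\le0$, the family stays hyperbolic, and Theorem \ref{T1} covers a range of areas independent of $\lb$. We do not know whether the rate $1/a$ in Theorem \ref{T2}(ii) is optimal.

\medskip

The proof uses neither KAM theory nor Moser's convergent normalization. It rests on three tools. The first is the strict convexity of the energy on the traces of the center-stable and center-unstable manifolds. The second is a surface of section bounded by the elliptic orbit inside the loop, which confines the iterations. The third is a pair of blow-ups, which give uniformity in $\lb$ and reach the fold.

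Several ideas are borrowed. The area argument producing a first connection is that of \cite{Co,BGS,JBL}, and a bound of order $1/a$ is implicit in \cite{JBL} for the orbits treated there. Discs bounded by a periodic orbit, and spiralling arcs, are used in \cite{PS2}. We construct the disc directly, and replace the use of analyticity by a connectedness argument. Finding symmetric connections from a rotating phase is the idea of \cite{MHO,BGG}.

\subsection{Plan of the paper}

Section \ref{SStructure} deduces Theorems \ref{T1} and \ref{T2} from five propositions, which are proved in Sections \ref{SNF} to \ref{SLarge}. Section \ref{SOrigin} proves Theorem \ref{T3}. Appendix \ref{App} contains the invariant manifold theorem that we use and a lemma on spirals.

\subsubsection*{Notation}
Unless otherwise stated, $o(\cdot)$ refers to $\lb\to0$, and all estimates are uniform in the energy and on bounded sets of the scaled variables. The interior of a disc $D$ is written $\mathring D$.

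\section{Structure of the proof of Theorems \ref{T1} and \ref{T2}}\label{SStructure}

\subsection{Normalization, scaling and an a priori bound}

\begin{prop}\label{PNF}
Replace $H_\lb$ by $-H_\lb$ if necessary, and multiply $H_\lb$ and $\Omega$ by a suitable positive constant. Then for small $\lb\ge0$ there are local analytic coordinates $x=(q,p,z)\in\R^2\times\CC$ in which $\Omega=dq\wedge dp+d\Re z\wedge d\Im z$ and
\begin{equation}\label{NF}
H_\lb=\tfrac12p^2-\tfrac12\nu^2q^2+\tfrac13q^3+\tfrac12\om|z|^2+\tfrac12b\,q|z|^2+R(x),
\end{equation}
where the $3$-jet of $R$ at $0$ vanishes. The constant, the coordinates, $\om$, $b$ and $R\in C^3$ depend continuously on $\lb$. The definite case is $\om>0$. For a reversible family one can arrange that $S(q,p,z)=(q,-p,\bar z)$.
\end{prop}

For small $s>0$ put $q=s^2Q$, $p=s^3P$, $z=s^2Z$, and use the time $\tau=st$. Write $w=(Q,P)$, $X=(w,Z)$ and $\alpha=\nu^2/s^2$. The equations become
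\begin{equation}\label{scaled}
Q'=\partial_PW,\qquad P'=-\partial_QW,\qquad Z'=-\I\frac\om sZ-\I s\nabla_ZW,
\end{equation}
where
\[
W=\tfrac12P^2-\tfrac12\alpha Q^2+\tfrac13Q^3+\tfrac12bQ|Z|^2+\rho,\qquad \rho=s^{-6}R(s^2Q,s^3P,s^2Z).
\]
As $s\to0$, $\rho$ tends to $0$ in $C^3$ on bounded sets, uniformly in $\lb$. The conserved energy is
\begin{equation}\label{energy}
h=\frac{H_\lb}{\om s^4}=\frac12|Z|^2+\frac{s^2}\om W .
\end{equation}
Let $\|x\|=\max(|q|,|p|^{2/3},|z|)$, so that $\|x\|=s^2\|X\|$.

\begin{prop}\label{Papriori}
If $U$ and $\lb$ are small enough, every solution of energy $E$ which stays in $U$ for all $t\in\R$ satisfies $\sup_t\|x(t)\|\le M(\nu^2+|E|^{1/2})$, where $M$ is a constant.
\end{prop}

Except in Sections \ref{SNF} and \ref{SLarge}, we take $s=\nu$, so that $\alpha=1$. Fix $M_1\ge10$ so large that $\KK=\{\|X\|\le M_1\}$ contains all the complete orbits in $U$ with $|h|\le1$. For small $\lb$ we have $\KK\subset U$. We follow orbits only while they remain in $\KK$, and say that they \emph{escape} when they leave it. An orbit with $|h|\le1$ which escapes is not contained in $U$.

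The rotations of $Z$ are isometries and commute with the flow $\phi_0^\tau$ of
\begin{equation}\label{limit}
w'=f_0(w)-\bigl(0,\tfrac12b(0)|Z|^2\bigr),\quad Z'=0,\qquad\text{where } f_0(Q,P)=(P,\,Q-Q^2).
\end{equation}
In the variable $\E^{\I\om\tau/\nu}Z$, the right-hand side of \eqref{scaled} therefore tends to that of \eqref{limit} in $C^2$, uniformly in $\tau$. So the flow $\phi^\tau$ of \eqref{scaled} satisfies
\begin{equation}\label{flow}
\phi^\tau=(\text{a rotation of }Z)\circ\tilde\phi^\tau,\qquad \tilde\phi^\tau\to\phi_0^\tau\ \text{ in $C^2$ for bounded }\tau .
\end{equation}
The planar field $f_0$ has a saddle at $0$, a center at $w_c=(1,0)$, and a homoclinic loop $\Gamma$ with apex $(3/2,0)$.

\subsection{The traces of the invariant manifolds on a section}

On the level $\{h=e\}$ consider the transverse surface
\[
\Sigma=\{h=e,\ P=0,\ |Q-3/2|\le\sigma\}\cap\KK .
\]

\begin{prop}\label{Pdiscs}
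There are small $\sigma,r,e_0>0$, with $e_0<r^2/4$, such that the following holds for small $\lb$.
\begin{enumerate}
\item The hyperbolic short orbits in $\KK\cap\{|h|\le e_0\}$ are exactly the Lyapunov orbits $\PP_e\subset\{h=e\}$, $0<e\le e_0$. Their multipliers are positive. Their area $a(e)=2\pi\nu^4e(1+O(\nu^2))$ is continuous and strictly increasing. We put $\PP_0=\{0\}$.
\item There are $C^2$ functions $Q_u,Q_s:\{|Z|\le r\}\to(3/2-\sigma,3/2+\sigma)$ such that, for $j=u,s$, the function $h_j(Z)=h(Q_j(Z),0,Z)$ satisfies
\[
D^2h_j=\mathrm{Id}+O(\nu^2),\qquad \min h_j=h_j(Z_j)=0\quad\text{for some } Z_j=o(\nu).
\]
\item For $0\le e\le e_0$ let $D_j=\{h_j\le e\}$ and $C_j=\{(Q_j(Z),0,Z):h_j(Z)=e\}\subset\Sigma$. One unstable branch of $\PP_e$ escapes. The first crossing of $\Sigma$ is a bijection from the orbits of the other branch onto $C_u$. The same holds in backward time for the stable branches and $C_s$. Both $D_u$ and $D_s$ have Euclidean area $a(e)/\nu^4$.
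\item The forward orbit of $(Q,0,Z)\in\Sigma$ follows the lower half of $\Gamma$ to a small neighborhood of $w=0$. If $Q=Q_s(Z)$, it then converges to $\PP_e$. If $Q>Q_s(Z)$, it then escapes through $\{Q<0\}$. If $Q<Q_s(Z)$, it then follows the upper half of $\Gamma$ and crosses $\{P=0\}$ near the apex. The same holds in backward time with $Q_u$, the two halves being exchanged.
\end{enumerate}
\end{prop}

Thus $\delta=\nu^2|Z_u-Z_s|$. The connections to $\PP_e$ in $U$ correspond bijectively to the points of $C_u$ whose orbit reaches $C_s$ without escaping. Those with \emph{one loop} correspond to $C_u\cap C_s$.

Near the apex $\partial_QW$ is close to $3/4$, so $\partial_Qh$ has the sign of $\om$. Hence
\begin{equation}\label{sign}
\sign\bigl(Q-Q_j(Z)\bigr)=\sign\bigl(\om\,(e-h_j(Z))\bigr)\qquad\text{for }(Q,0,Z)\in\Sigma .
\end{equation}
This is where the two cases differ. The escaping points lie over the interior of $D_s$ if $\om>0$, and over its exterior if $\om<0$.

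The following form of the inclination lemma is proved in Appendix \ref{App}.

\begin{lem}\label{Lspiral}
Let $\PP$ be a hyperbolic periodic orbit, with positive multipliers, of a $C^1$ flow in dimension three. Let $\Sigma$ be a transverse surface. Let $C_u,C_s$ be circles embedded in its interior, lying on an unstable and a stable branch of $\PP$ respectively, and meeting each orbit of that branch once. Call \emph{returning} the side of $C_s$ whose orbits leave the vicinity of $\PP$ along the branch of $C_u$.
\begin{enumerate}
\item Let $\gamma:[0,1]\to\Sigma$ be a path with $\gamma(1)\in C_s$, lying on the returning side for $t<1$. For $t<1$ close to $1$, the orbit of $\gamma(t)$ comes back to $\Sigma$ at a point $\tilde\gamma(t)$ which depends continuously on $t$. The set of limit points of $\tilde\gamma(t)$ as $t\to1$ is the whole of $C_u$.
\item If $C_s$ separates $\Sigma$ and $C_u$ has points on both sides of it, then $\PP$ has infinitely many connections. They can be found arbitrarily close to the union of the two annuli joining $\PP$ to $C_u$ and to $C_s$ in the branches.
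\end{enumerate}
\end{lem}

\subsection{A first return map on a disc}

By Proposition \ref{Pdiscs}(ii), $h_j(Z)=\frac12|Z-Z_j|^2(1+O(\nu^2))$. We define
\begin{equation}\label{estar}
e_*=\min_Z\max\bigl(h_u(Z),h_s(Z)\bigr)=\tfrac18|Z_u-Z_s|^2\bigl(1+O(\nu^2)\bigr)=o(\nu^2),
\end{equation}
and $a_*=a(e_*)$. This gives the formula for $a_*$ in Theorem \ref{T2}.

\begin{prop}\label{Preturn}
Let $\om>0$ and $0\le e\le e_*$, with $\lb$ small. Then $Z$ is a coordinate on $\Sigma$ whose range contains $D_u\cup D_s$ in its interior, so we may regard $D_u,D_s$ as subsets of $\Sigma$. The level $\{h=e\}$ contains an open $C^1$ disc $\Pi\supset\Sigma$, transverse to the flow, continuous in $e$, and of symplectic area at most $C\nu^6$. The first return map to $\Pi$ is an area-preserving diffeomorphism
\[
F:\Pi\setminus D_s\longrightarrow\Pi\setminus D_u .
\]
\end{prop}

In this situation the \emph{number of loops} of a connection is the number of its crossings of $\Pi$. In all other situations we need only the notion of a one-loop connection.

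\subsection{The orbits of larger energy}

\begin{prop}\label{Plarge}
Let $\om$ have either sign, and let $U$ and $e_0>0$ be given. If $U'$ and $\lb$ are small enough, every hyperbolic short orbit in $U'$ with energy $|E|\ge e_0|\om|\nu^4$ has infinitely many connections in $U$.
\end{prop}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

We may shrink $U$ so that Proposition \ref{Papriori} applies. By Propositions \ref{Pdiscs}(i) and \ref{Plarge}, only the $\PP_e$ with $0\le e\le e_0$ remain to be considered. We take $c_0=\pi e_0$. We shall use repeatedly that two nested closed discs of the same area are equal.

\step{Step 1. Above the threshold.}
Let $e>e_*$. The convex discs $D_u,D_s$ have equal areas, and their interiors meet. If they coincide, then $C_u=C_s$ by \eqref{sign}, and there is a continuum of one-loop connections. Otherwise neither contains the other, so $\partial D_u$ has points both in $\mathring D_s$ and outside $D_s$. By \eqref{sign}, $C_u$ has points on both sides of $C_s$. Hence $C_u\cap C_s\ne\emptyset$, and Lemma \ref{Lspiral}(ii) gives infinitely many connections.

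\step{Step 2. At and below the threshold.}
If $e<e_*$, the discs are disjoint and there is no one-loop connection. If $e=e_*$, they meet only at the minimum point of the strictly convex function $\max(h_u,h_s)$. At that point $h_u=h_s$, since otherwise the larger function would have a positive local minimum. So $C_u\cap C_s$ is a single point. This proves Theorem \ref{T2}(i).

If $\om<0$ and $e\le e_*$, every point of $C_u\setminus C_s$ has $h_s(Z)>e$. It escapes, by \eqref{sign} and Proposition \ref{Pdiscs}(iv). This proves Theorem \ref{T2}(iii). From now on $\om>0$ and $0<e\le e_*$.

\step{Step 3. A first connection.}
Put $D_1=D_u$, and $D_{n+1}=F(D_n)$ as long as $D_n\cap D_s=\emptyset$. Let $C_n=\partial D_n$. These discs are pairwise disjoint, because $F$ is injective and its range avoids $D_1$. Each has symplectic area $a=a(e)$. Hence there is a first $N$ with $D_N\cap D_s\neq\emptyset$, and $Na\le C\nu^6$.

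Two closed discs in the open disc $\Pi$ which meet and have disjoint boundaries are strictly nested. Equality of the areas excludes this, so $C_N\cap C_s\ne\emptyset$. Thus $N(a,\lb)=N\le C\nu^6/a$.

\step{Step 4. Infinitely many connections.}
For $n\ge1$ define
\[
A_n=F^{-(n-1)}(\mathring D_s),\qquad \St=\bigcup_{n\ge1}F^{-(n-1)}(C_s).
\]
The $A_n$ are open, pairwise disjoint, and disjoint from $\St$. If a point lies in none of these sets, all its iterates are defined and avoid the closed set $D_s$, so it is not in the closure of any $A_n$. Therefore
\begin{equation}\label{closure}
\overline{A_n}\subset A_n\cup\St\qquad\text{(closure in $\Pi$)}.
\end{equation}
In particular, a connected set which avoids $\St$ and meets $A_n$ is contained in $A_n$.

Suppose that there are only finitely many connections, that is, $C_1\cap\St$ is finite. Then $D_N\ne D_s$. It follows that $D_N\not\subset D_s$, and so $C_N\not\subset D_s$ by the Jordan curve theorem. We claim that
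\begin{equation}\label{claim}
C_1\cap A_n=\emptyset\quad\text{for all }n .
\end{equation}
Choose a half-open arc $\gamma\subset C_N\setminus D_s$ whose missing endpoint is on $C_s$. Since $C_N\cap\St$ is finite, we can shorten $\gamma$ so that it avoids $\St$. Then $F(\gamma)$ is connected, avoids $\St$, and accumulates on all of $C_1$ by Lemma \ref{Lspiral}(i). If $C_1$ met $A_n$, so would $F(\gamma)$, and hence $F(\gamma)\subset A_n$. By \eqref{closure} we would get $C_1\setminus\St\subset A_n$. But the arc $F^{-(N-1)}(\gamma)\subset C_1\setminus\St$ would lie in $A_{n+N}$. This contradiction proves \eqref{claim}.

The same argument applies to $F^{-1}$, with $D_u$ and $D_s$ exchanged. It shows that no backward orbit from $C_s$ meets $\mathring D_u$. In other words $\mathring D_1\cap\St=\emptyset$.

The set $\mathring D_1$ meets some $A_m$. Otherwise all its iterates would be defined and pairwise disjoint, whereas $\Pi$ has finite area. By connectedness $\mathring D_1\subset A_m$. Here $m\ge N$ by the choice of $N$, and $m\ne N$ because $D_N\not\subset D_s$. So $\mathring D_N$ avoids $D_s$, and $F(\mathring D_N)\subset A_{m-N}$.

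Take a path in $\mathring D_N$ ending at a point of $C_N\cap C_s$. Its image under $F$ lies in $A_{m-N}$ and accumulates on all of $C_1$. By \eqref{closure}, $C_1\setminus\St\subset A_{m-N}$, which contradicts \eqref{claim}. Theorem \ref{T1} is proved.

\step{Step 5. The limit $a\to0$.}
Fix $\lb$. If $e_*=0$, then $N(a,\lb)=1$ for all $a$. Assume $e_*>0$. For $e=0$ the sets $D_u,D_s$ are points $x_u,x_s$, and $N(0,\lb)$ is the least $n$ with $F^{n-1}(x_u)=x_s$. If $n<N(0,\lb)$, continuity shows that $D_1,\dots,D_n$ avoid $D_s$ for small $e$, so that $N(a,\lb)>n$.

Suppose that $n=N(0,\lb)$ is finite. The point of $D_u$ with coordinate $Z_u$ is at distance $O(e)$ from $x_u$, where constants now depend on $\lb$. The Poincar\'e map of $\{P=0\}$ along the orbit from $x_u$ to $x_s$ is $C^1$. So the image of that point under $F^{n-1}$ has $|Z-Z_s|=O(e)$, and hence $h_s(Z)=O(e^2)<e$. Thus $D_n$ meets $D_s$, and $N(a,\lb)=n$ for small $a$. This completes the proof of Theorem \ref{T2}. \qed

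\section{Normal form and a priori bound: proof of Propositions \ref{PNF} and \ref{Papriori}}\label{SNF}

\subsection{The normal form of degree three}

This is the cubic case of the normal form of \cite{JBL}. We give the argument in order to keep track of smoothness and reversibility.

The spectral planes of the two pairs of eigenvalues are symplectic, $\Omega$-orthogonal and continuous in $\lb$. On the plane of $\pm\I\om$, the quadratic part $H_2$ can be written $\frac12\om|z|^2$; this fixes the sign of $\om$. On the other plane, $H_2$ equals $\frac12p^2$ for $\lb=0$, after the possible change of sign of $H$. Completing the square and rescaling gives $\frac12p^2-\frac12\nu^2q^2$ for small $\lb$.

For $\lb=0$, the derivative along the flow of $H_2$ is the operator $p\partial_q-\I\om(z\partial_z-\bar z\partial_{\bar z})$. It is invertible on the span of the cubic monomials whose degrees in $z$ and $\bar z$ differ. On the span of the other cubic monomials, its range consists of the multiples of $p$. So its range, together with $q^3$ and $q|z|^2$, spans all cubic forms.

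This persists for small $\lb$, with a continuous choice of decomposition. Hence the time-one map of a cubic Hamiltonian $\chi_\lb$ reduces the cubic part to $\frac c3q^3+\frac{b'}2q|z|^2$. By (H4), $c\neq0$. Replacing $H(x)$ by $c^2H(x/c)$ gives \eqref{NF}.

In the reversible case, $S$ preserves both planes and acts on each as a reflection. Choose symplectic bases of eigenvectors of $S$; then $H_2$ is diagonal. The vector $u_0$ is an eigenvector of $S$, and $Su_0=-u_0$ would contradict (H4). Thus $S(q,p,z)=(q,-p,\bar z)$. The function $\frac12(\chi_\lb-\chi_\lb\circ S)$ solves the same homological equation as $\chi_\lb$, and its flow commutes with $S$. We use it in place of $\chi_\lb$. \qed

\subsection{The a priori bound}

If Proposition \ref{Papriori} fails, there are $\lb_n\to0$ and complete solutions $x_n$ such that
\[
s_n^2:=\sup_t\|x_n(t)\|\to0,\qquad \nu_n^2+|E_n|^{1/2}=o(s_n^2).
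\]
Scale with $s=s_n$, and translate time so that $\|X_n(0)\|\ge1/2$. Then $\|X_n\|\le1$, $\alpha\to0$ and $h\to0$. By \eqref{energy}, $Z_n\to0$ uniformly. By \eqref{scaled}, a subsequence of $w_n$ converges locally uniformly to a bounded nonzero solution of $Q'=P$, $P'=-Q^2$ on $\R$. Then $Q$ is bounded and concave, hence constant, hence zero. This is a contradiction. \qed

\section{Two convex discs: proof of Proposition \ref{Pdiscs}}\label{SDiscs}

The small constants are chosen in the order $\beta,\sigma,r,e_0,\lb_0$. By \eqref{energy}, $|Z|^2\le2e_0+O(\nu^2)$ on $\KK\cap\{|h|\le e_0\}$. So on this set
\begin{equation}\label{planar}
w'=f_0(w)+O(e_0)+o(1).
\end{equation}

\step{Step 1. A block around the origin.}
Let $u=(Q+P)/2$ and $v=(Q-P)/2$. The linear part of \eqref{scaled} is $u'=u$, $v'=-v$, $Z'=-\I(\om/\nu)Z$. Multiply the nonlinear part by a cutoff function, invariant under the rotations of $Z$ and supported in a small fixed ball. Theorem \ref{TIM} gives a center-stable manifold $u=g^s(v,Z)$ and a center-unstable manifold $v=g^u(u,Z)$. Put
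\[
\xi=u-g^s(v,Z),\qquad \eta=v-g^u(u,Z).
\]
These functions are bounded in $C^2$. They converge in $C^1$ to the corresponding functions $\xi_0,\eta_0$ for \eqref{limit}, which are rotation invariant.

The derivative $\xi'$ vanishes at the point $(g^s(v,Z),v,Z)$. Subtract its expression there from its expression at $(u,v,Z)$. The terms containing $\om/\nu$ cancel, because the two points have the same $Z$. Treating $\eta$ in the same way, we obtain, uniformly in $\lb$,
\begin{equation}\label{xieta}
\xi'=\bigl(1+O(|X|)\bigr)\xi,\qquad \eta'=-\bigl(1+O(|X|)\bigr)\eta .
\end{equation}
Let $B=\{|\xi|,|\eta|,|Z|\le\beta\}$. We take $\beta$ so small that on $B$ the cutoff equals $1$ and the factors $1+O(|X|)$ lie in $[\frac12,\frac32]$. Orbits with $|h|\le e_0$ never reach $|Z|=\beta$.

\step{Step 2. The periodic orbits.}
The center manifold $W^c=\{\xi=\eta=0\}$ is a graph $w=O(|Z|^2)$, bounded in $C^2$. By \eqref{energy}, the restriction of $h$ to it has Hessian $\mathrm{Id}+O(\nu^2)$ and a minimum at $0$. Hence $W^c\cap\{h=e\}$ is empty for $e<0$, is the origin for $e=0$, and is a closed curve $\PP_e$ for $0<e\le e_0$.

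On $W^c$ we have $Z'=-\I(\om/\nu)Z+O(\nu|Z|)$. So $\PP_e$ is a periodic orbit, of period $2\pi|\om|^{-1}(1+O(\nu^2))$ in the time $t$. Along a family of periodic orbits $|da/dE|$ equals the period, and this gives the assertions on $a(e)$. By \eqref{xieta}, $\PP_e$ is hyperbolic with positive multipliers. Moreover, an orbit of energy $e$ stays in $B$ for all positive times if and only if $\xi=0$, and it then converges to $W^c\cap\{h=e\}$. The same holds for negative times with $\eta$.

Consider any short orbit in $\KK\cap\{|h|\le e_0\}$. Its period in the time $\tau$ is $O(\nu)$, so $w$ varies by $O(\nu)$ along it. Averaging \eqref{planar} shows that $w$ stays close to $0$ or to $w_c$. In the first case the orbit lies in $B$, so it is some $\PP_e$. In the second case, let $T$ be a multiple of its period close to $1$. By \eqref{flow}, $D\phi^T$ is close to an orthogonal matrix having $\E^{\pm\I}$ among its eigenvalues. It therefore has a nonreal eigenvalue, and the orbit is not hyperbolic. This proves (i).

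\step{Step 3. The functions $Q_j$.}
Fix $T_0$ such that $\phi_0^{T_0}$ maps the apex well inside $B$. By \eqref{flow} and the rotation invariance of $\xi_0$, the function
\[
(Q,Z)\longmapsto\xi\bigl(\phi^{T_0}(Q,0,Z)\bigr)
\]
is bounded in $C^2$ near $(3/2,0)$ and converges in $C^1$. The limit vanishes at $(3/2,0)$. Its $Q$-derivative there is negative, because on the plane $Z=0$ the function $\xi_0\circ\phi_0^{T_0}$ is a regular equation of $\Gamma$ near the apex, positive inside $\Gamma$.

By the implicit function theorem, the zero set in $\{|Q-3/2|\le\sigma,\ |Z|\le r\}$ is a graph $Q=Q_s(Z)$, bounded in $C^2$, with $Q_s(0)\to3/2$. The function has the sign of $Q_s(Z)-Q$. We define $Q_u$ in the same way from $\eta\circ\phi^{-T_0}$. Now \eqref{energy} gives $D^2h_j=\mathrm{Id}+O(\nu^2)$.

\step{Step 4. The fate of the orbits.}
By \eqref{planar}, an orbit starting on $\Sigma$ follows the lower half of $\Gamma$ and enters $B$ through $\eta=\beta$. At that moment $\xi$ has the sign of $Q_s(Z)-Q$, and $|\xi|$ is as small as we wish if $\sigma,e_0,\lb$ are small. If $\xi\ne0$, then by \eqref{xieta} the orbit leaves $B$ through $\xi=\pm\beta$ with $|\eta|$ as small as we wish.

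If it leaves through $\xi=\beta$, it is close to the upper half of $\Gamma$ and follows it to the apex. If it leaves through $\xi=-\beta$, it is in the region $\{Q,P\le-\beta/2\}$. There $Q'<0$ and $P'\le-\beta/4$ by \eqref{planar}, so it stays in this region until it escapes. Backward time is treated in the same way. This proves (iv).

For the same reasons, the unstable branch $\{\eta=0,\ \xi<0\}$ of $\PP_e$ escapes. The orbits of the branch $\{\eta=0,\ \xi>0\}$ follow $\Gamma$ to $\Sigma$, since $e_0$ is chosen after $\sigma$. They reach it exactly at the points where $Q=Q_u(Z)$. The stable branches are analogous. This gives the bijections in (iii).

\step{Step 5. Minima and areas.}
A negative value of $h_j$ would be $O(\nu^2)$, and the corresponding orbit would converge to a negative energy level of $W^c$. There is none, so $h_j\ge0$. The separatrices of the origin give a point $Z_j$ with $h_j(Z_j)=0$. At that point $|Z_j|^2=-2\nu^2W/\om$. Thus $Z_j\to0$ and $Q_j(Z_j)\to3/2$. It follows that $W\to0$ there, and so $Z_j=o(\nu)$. This proves (ii).

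Let $\vartheta=p\,dq+\Im z\,d\Re z$, so that $d\vartheta=-\Omega$. The stable and unstable manifolds of $\PP_e$ are surfaces in an energy level, tangent to the vector field. Hence $\Omega$ vanishes on them. The curves $C_j$ and $\PP_e$ bound an annulus in one of these surfaces, so $|\int_{C_j}\vartheta|=a(e)$. Since $p=0$ on $C_j$, the left-hand side is $\nu^4$ times the area of $D_j$. \qed

\section{The surface of section: proof of Proposition \ref{Preturn}}\label{SReturn}

Put $Z=\nu Y$. Equations \eqref{scaled} and \eqref{energy} become
\begin{gather}
w'=f_0(w)+o(1),\qquad Y'=-\I\frac\om\nu Y+o(1),\label{Ysys}\\
\hat h:=\frac{\om h}{\nu^2}=\frac\om2|Y|^2+W_0(w)+o(1),\qquad W_0=\tfrac12P^2-\tfrac12Q^2+\tfrac13Q^3 .\label{Yen}
\end{gather}
The errors tend to $0$ in $C^2$ in \eqref{Ysys}, and in $C^3$ in \eqref{Yen}. All of them vanish at the origin together with their first derivatives. By \eqref{estar}, $\hat h=o(1)$ on our level, so $Y$ is bounded on it, and $Y=o(1)$ on $D_u\cup D_s$. Since $W_0=0$ and $\partial_QW_0>0$ at the apex, the first assertion of the proposition follows.

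\step{Step 1. The elliptic orbit.}
For $|w-w_c|\le1/4$ we have $W_0<-1/8$. Over this disc $|Y|$ is therefore bounded below, and the level is a solid torus with coordinates $(w,\theta)$, where $Y=|Y|\E^{-\I\theta}$. Taking $\theta$ as time gives
\begin{equation}\label{thetasys}
\frac{dw}{d\theta}=\frac\nu\om\bigl(f_0(w)+o(1)\bigr),
\end{equation}
with an error which is $2\pi$-periodic in $\theta$ and small in $C^1$. The period map is $w\mapsto w+\frac{2\pi\nu}\om(f_0(w)+o(1))$, again in $C^1$. As $Df_0(w_c)$ is invertible, this map has a fixed point tending to $w_c$. We obtain a periodic orbit
\[
\mathcal E:\quad w=w_c+g(\theta),\qquad g=o(1),\qquad dg/d\theta=o(\nu).
\]

\step{Step 2. The disc.}
Let $\chi(w)$ be a cutoff function equal to $1$ for $|w-w_c|\le1/8$ and supported in $\{|w-w_c|<1/4\}$. Put $\hat w=(\hat Q,\hat P)=w-\chi(w)g(\theta)$. On the level,
\begin{equation}\label{hatw}
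\hat w'=f_0(\hat w)+o(1)\,|\hat w-w_c| .
\end{equation}
Where $\chi=1$, this follows by subtracting from \eqref{thetasys} the same equation along $\mathcal E$. Elsewhere $|\hat w-w_c|$ is bounded below, and it is enough to note that $\theta'\,dg/d\theta=o(1)$.

Define $\Pi=\{h=e,\ \hat P=0,\ \hat Q>1\}\cap\KK$. Near the level, the map $(w,Y)\mapsto(\hat w,Y)$ tends to the identity in $C^1$. So $\Pi\cup\mathcal E$ is a $C^1$-small perturbation of the closed disc
\[
\{P=0,\ Q\ge1,\ \tfrac\om2|Y|^2+W_0=0\}.
\]
Hence $\Pi$ is an open disc bounded by $\mathcal E$. It contains $\Sigma$ and depends continuously on $e$. By \eqref{hatw}, $\hat P'=-(\hat Q-1)(\hat Q+o(1))<0$ on $\Pi$. Thus $\Pi$ is transverse to the flow, and $\Omega$ is an area form on it. By Stokes' theorem its area is $|\int_{\mathcal E}\vartheta|$. In this integral the term $p\,dq$ contributes $\nu^5o(\nu)$ and the other term contributes $O(\nu^6)$.

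\step{Step 3. The return map.}
The orbits of $f_0$ through $(Q,0)$, with $1<Q\le3/2-\sigma$, turn around $w_c$ with bounded period. Use as coordinates the polar angle and the logarithm of the radius about $w_c$. Then \eqref{hatw} is a uniformly small perturbation of the planar equation, which is Lipschitz in these coordinates. So all points of $\Pi\setminus\Sigma$ return to $\Pi$.

By Proposition \ref{Pdiscs}(iv) and \eqref{sign}, the points of $\Sigma\setminus D_s$ also return, and those of $D_s$ do not. The same holds in backward time with $D_u$. The first return is therefore a bijection from $\Pi\setminus D_s$ onto $\Pi\setminus D_u$. It is a diffeomorphism because $\Pi$ is transverse, $\Pi\cup\mathcal E$ is compact and $\mathcal E$ is invariant. It preserves $\Omega$, like every Hamiltonian Poincar\'e map. \qed

\section{Larger energies and the fold: proof of Proposition \ref{Plarge}}\label{SLarge}

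Let $\lb_n\to0$, and let $\PP_n$ be hyperbolic short orbits tending to the origin, with $|E_n|\ge e_0|\om|\nu_n^4$. It suffices to prove the conclusion for large $n$ along a subsequence. In this section $o(1)$ refers to $n\to\infty$.

\step{Step 1. Reduction to a planar periodic system.}
Scale with $s=|E_n/\om|^{1/4}$, which tends to $0$. Then $\alpha\le e_0^{-1/2}$, and we may assume that $\alpha\to\alpha_\infty$. The scaled orbits are bounded, by Proposition \ref{Papriori}. Their energy is $h=\pm1$, and \eqref{energy} forces $h=1$.

Over any fixed disc of the $w$-plane, the level is a solid torus with coordinates $(w,\theta)$, where $Z=|Z|\E^{-\I\theta}$ and $|Z|=\sqrt2+O(s^2)$ in $C^3$. We have $\theta'=\frac\om s(1+O(s^2))$. Take $s\theta/\om$ as the new time, still written $\tau$. The flow becomes
\[
w'=f_n(w,\tau),\qquad f_n(\cdot,\tau)\to f_\infty=\bigl(P,\ \alpha_\infty Q-Q^2-b(0)\bigr)\ \text{ in $C^2$, uniformly in }\tau,
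\]
where $f_n$ has period $T_n=2\pi s/|\om|\to0$. A short orbit makes exactly one turn in $\theta$, so $\PP_n$ is a $T_n$-periodic solution $w_n(\tau)$. Along a subsequence it converges to a zero of $f_\infty$. Translating by $w_n(\tau)$ gives
\begin{equation}\label{transl}
w'=M_n(\tau)w-(0,Q^2)+r_n(w,\tau),\qquad M_n(\tau)\to M_\infty=\begin{pmatrix}0&1\\m&0\end{pmatrix}.
\end{equation}
Here $r_n$ and $D_wr_n$ vanish at $w=0$, and $D_w^2r_n\to0$.

\step{Step 2. A second scaling.}
The limit may be degenerate, that is, $m=0$. This happens at a fold, and we use the scaling familiar from the saddle-center bifurcation of maps, as in \cite{Ge}.

The monodromy of the linear part of \eqref{transl} is $\mathrm{Id}+T_n(M_\infty+o(1))$. It thus equals $\exp(T_nL_n)$ with $L_n\to M_\infty$. The Floquet change of variables is $T_n$-periodic, tends uniformly to the identity, and replaces $M_n(\tau)$ by $L_n$. The multipliers of $\PP_n$ are real, mutually inverse and different from $1$. So the eigenvalues of $L_n$ are $\pm\kappa_n$, with $\kappa_n>0$ and $\kappa_n^2\to m$.

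Next take the first components of $w$ and of $L_nw$ as coordinates. This change also tends to the identity. Since $L_n^2=\kappa_n^2\,\mathrm{Id}$, the system now has the form \eqref{transl} with linear part $(P,\kappa_n^2Q)$, and with a remainder having the same properties. Finally replace $(Q,P,\tau)$ by $(\kappa_n^2Q,\kappa_n^3P,\tau/\kappa_n)$. The components of the remainder become
\[
\kappa_n^{-3}\,r_{n,1}(\kappa_n^2Q,\kappa_n^3P,\cdot),\qquad \kappa_n^{-4}\,r_{n,2}(\kappa_n^2Q,\kappa_n^3P,\cdot).
\]
They tend to $0$ in $C^2$, because $\kappa_n$ is bounded. Whether or not $m=0$, we have arrived at
\[
w'=f_0(w)+o(1),
\]
with period $\kappa_nT_n\to0$, and $\PP_n$ is the solution $w=0$.

\step{Step 3. Intersection of the branches.}
Consider the evolution maps over a multiple of the period close to $1$. They converge in $C^1$ to the time-one map of $f_0$, uniformly in the initial time. By the stable manifold theorem, one unstable and one stable branch of $\PP_n$ follow $\Gamma$. They first meet the transverse annulus
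\[
\{P=0,\ |Q-3/2|<1/4\}\times\R/\kappa_nT_n\Z
\]
along graphs $C_u=\{Q=Q_u(\tau)\}$ and $C_s=\{Q=Q_s(\tau)\}$.

Oriented by $\tau$, each graph is homotopic to $\PP_n$ in its invariant manifold, on which $\Omega$ vanishes. Hence $\int_{C_u}\vartheta=\int_{C_s}\vartheta$. Since $\Omega$ is an area form on the annulus, Stokes' theorem shows that $Q_u-Q_s$ either vanishes identically or takes both signs. In the first case there is a continuum of connections. In the second, Lemma \ref{Lspiral}(ii) gives infinitely many. All are bounded in the scaled variables, uniformly in $n$, so they lie in $U$ for large $n$. \qed

\section{Connections to the origin: proof of Theorem \ref{T3}}\label{SOrigin}

\subsection{Existence for reversible families: proof of (ii)}

If $\delta$ vanishes along a sequence $\lb_n\to0$, then $N(0,\lb_n)=1$ and we are done. So assume that $\delta(\lb)\ne0$ for all small $\lb>0$. We work on the level $h=0$, in the variables $(w,Y)$ of \eqref{Ysys}.

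Let $x_u\ne x_s$ be the points at which the separatrices cross $\Sigma$. By reversibility $x_s=Sx_u$. Let $(w(\tau),Y(\tau))$ be the solution starting at $x_u$. We shall find parameters for which it meets
\[
\operatorname{Fix}S=\{P=0,\ Y\in\R\}.
\]

\step{Step 1. The closest approach.}
By \eqref{sign} and Section \ref{SDiscs}, the solution follows the lower half of $\Gamma$ within $o(1)$, with $P<0$, and enters $B$ with $\xi>0$ and $Q>0$. It later leaves $B$ with $P>0$. So $P$ has a first positive zero $T=T(\lb)$, attained in $B$, and $T\ge1$. In $B$, equation \eqref{Yen} and $\hat h=0$ give
\begin{equation}\label{cone}
P^2+\om|Y|^2=Q^2\bigl(1+O(\beta)\bigr).
\end{equation}
Thus $Q$ cannot vanish on the solution while it is in $B$, and $P'=Q(1+O(\beta))>0$ there. The zero $T$ is therefore simple, and it depends continuously on $\lb$.

\step{Step 2. Comparison with the stable separatrix.}
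Let $\ell=Q+P/2$. Along $f_0$ we have $\ell'=P+\frac12(Q-Q^2)$. This is negative on the lower half of $\Gamma$, apex included, since there $P=-Q\sqrt{1-2Q/3}$ and $0<Q\le3/2$.

Use the coordinates $(\ell,P,Y)$. Apply Theorem \ref{TIM} to \eqref{Ysys}, and flow the local strong stable manifold backward for a fixed time, using the analogue of \eqref{flow}. We find that the stable separatrix, from the origin to slightly beyond $x_s$, is a graph
\[
P=P^s(\ell),\qquad Y=Y^s(\ell),
\]
which converges in $C^1$ to the corresponding arc of $\Gamma\times\{0\}$. In particular $Y^s(\ell)=o(1)\ell$, and $P^s(\ell)=-2\ell(1+O(\beta))$ for $\ell=O(\beta)$. Along our solution put
\[
\zeta=Y-Y^s(\ell),\qquad 0\le\tau\le T.
\]
We claim that, with $C$ independent of $\lb$,
\begin{equation}\label{slave}
|P-P^s(\ell)|\le C|\zeta| .
\end{equation}

In $B$, \eqref{cone} gives $|(w,Y)|\le C\ell$. Before the solution enters $B$, $\ell$ is bounded below. Both the solution and the separatrix have zero energy, so
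\[
0=\hat h(\ell,P,Y)-\hat h(\ell,P^s,Y^s)=J\cdot(P-P^s)+O(\ell|\zeta|).
\]
Here $J$ is the mean of $\partial_P\hat h$, at fixed $\ell$, on the segment from $(\ell,P^s,Y^s)$ to $(\ell,P,Y^s)$. On this segment
\[
\partial_P\hat h=P+\tfrac12(Q-Q^2)+o(1)\ell=\tfrac34P+\tfrac12\ell-\tfrac12Q^2+o(1)\ell .
\]
Before the entry into $B$, the segment is within $o(1)$ of a compact arc of $\Gamma$ on which $P+\frac12(Q-Q^2)<0$. In $B$ we use $P\le0$ to get
\[
J=\tfrac38(P+P^s)+\tfrac12\ell+O(\beta\ell)\le-\tfrac14\ell+O(\beta\ell).
\]
In both cases $J\le-c\,\ell$ with a constant $c>0$. This proves \eqref{slave}.

\step{Step 3. The phase.}
We have $\zeta'=Y'-(dY^s/d\ell)\,\ell'$. The same expression vanishes at the point $(\ell,P^s,Y^s)$, because the separatrix is invariant. Subtracting, and using \eqref{Ysys} and \eqref{slave}, we obtain
\[
\zeta'=-\I\frac\om\nu\zeta+O(|\zeta|).
\]
The points $x_u$ and $x_s=Sx_u$ have the same $\ell$. So $\zeta(0)=Y(0)-\overline{Y(0)}$ is purely imaginary, and it is nonzero because $\delta\ne0$. Hence $\zeta$ never vanishes, and its argument changes by $-(\om/\nu+O(1))\,T$ on $[0,T]$.

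At time $T$ we have $\ell=Q$, and $|Y|\ge c\,\ell$ by \eqref{cone}. Thus $Y(T)=\zeta(T)(1+o(1))$. It follows that $Y(T(\lb))\ne0$ has an argument $\Theta(\lb)$, continuous in $\lb$, with
\[
\Theta(\lb)=\pm\frac\pi2-\Bigl(\frac\om\nu+O(1)\Bigr)T(\lb)+o(1)\longrightarrow-\infty\qquad(\lb\to0).
\]
By the intermediate value theorem, $\Theta(\lb_n)\in\pi\Z$ for a sequence $\lb_n\to0$. For these parameters the unstable separatrix meets $\operatorname{Fix}S$ at time $T$. It is then $S$-invariant, hence homoclinic. It crosses $\Pi$ exactly twice, at $x_u$ and at $x_s$. \qed

\subsection{Generic absence: proof of (i) and (iii)}

We turn the usual codimension count (see \cite{KL,GL}) into a transversality argument valid for all numbers of loops at once.

\step{Step 1. A local equation.}
An orbit converging to a saddle-center is one of its separatrices. Indeed, it is exponentially asymptotic to an orbit of the center manifold, and all of these except the origin are periodic. The local separatrices depend in a $C^1$ way on $H$ in the Banach space $\{H\in C^3(\overline\BB):H(0)=0,\ dH(0)=0\}$. Locally in $H$, choose points $y_u^\pm(H)$ and $y_s^\pm(H)$ on them, of class $C^1$ in $H$.

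A connection of $H=H_\lb+G_\mu$ corresponds to a triple $(\lb,\mu,t)$ such that the time-$t$ map sends some $y_u^\pm$ to some $y_s^\pm$ within $\BB$. These triples form a separable metric space. By the Lindel\"of property, it suffices to show that each has a neighborhood whose projection on the $\mu$-space is negligible.

Fix a connection $\gamma$ and a hyperplane transverse to it at $\gamma(0)$. For nearby Hamiltonians, the two separatrices cross this hyperplane at points $x_u,x_s$ near $\gamma(0)$. Let $\pi$ be a linear map to $\R^2$ which is a local chart on the zero level in the hyperplane. Then $\Phi(H)=\pi(x_u-x_s)$ is $C^1$, and it vanishes at all nearby triples.

\step{Step 2. $D\Phi$ is onto.}
Take a small ball which meets $\gamma$ in a single short arc preceding $\gamma(0)$ and does not contain the origin. Let $G\in C^3$ be supported in this ball and vanish on $\gamma$. Write $\psi^t$ for the flow of $H$, and $X_G$ for the Hamiltonian vector field of $G$. The perturbation $G$ does not move $x_s$. To first order and modulo $\dot\gamma(0)$, it moves $x_u$ by
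\[
V=\int D\psi^{-t}(\gamma(t))\,X_G(\gamma(t))\,dt .
\]
This vector lies in $\ker dH$, and $\Omega$ is nondegenerate on the plane $\ker dH/\R\dot\gamma(0)$.

If these vectors did not span that plane, there would be $n_0\in\ker dH\setminus\R\dot\gamma(0)$ with $\Omega(V,n_0)=0$ for all such $G$. Writing $n(t)=D\psi^tn_0$, this means that
\[
\int dG(\gamma(t))\,n(t)\,dt=0 .
\]
But $n(t)$ is nowhere tangent to $\gamma$. So there is a $C^3$ function vanishing on the short arc whose derivative along $n(t)$ is positive. Its product with a nonnegative cutoff function gives a contradiction.

Each such $G$ is a $C^3$-limit of polynomials vanishing to order at least $k$ at $0$: approximate $G/|x|^{2k}$ by polynomials. Hence there are two multi-indices $m,m'$ for which $\partial\Phi/\partial(\mu_m,\mu_{m'})$ is invertible.

\step{Step 3. Proof of (i).}
This matrix remains invertible on a compact product neighborhood of $(\lb,\mu)$. Fix all the coefficients other than $\mu_m,\mu_{m'}$. The solutions $(\lb,\mu_m,\mu_{m'})$ of $\Phi=0$ then lie on a one-dimensional $C^1$ manifold, whose projection on the $(\mu_m,\mu_{m'})$-plane has measure zero. The projection of $\{\Phi=0\}$ on the $\mu$-space is compact, so by Fubini's theorem it is negligible.

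\step{Step 4. Proof of (iii).}
An $S$-invariant connection meets $\operatorname{Fix}S$, say at $\gamma(0)$. Choose the hyperplane to contain $\operatorname{Fix}S$. It is then $S$-invariant, and $x_s=Sx_u$ for reversible Hamiltonians. Let $\Phi_1$ be the coordinate of $x_u$ along the $(-1)$-eigendirection of $S$ in the hyperplane. The local equation becomes $\Phi_1=0$.

This eigendirection lies in $\ker dH(\gamma(0))$. For $G$ as in Step 2, the function $G\circ S$ does not affect $x_u$. So Step 2 gives an index $m$ with $\partial\Phi_1/\partial\mu_m\ne0$. With the other coefficients fixed, the zero set is locally a $C^1$ graph $\mu_m=\varphi(\lb)$. By Sard's theorem almost every $\mu_m$ is a regular value of $\varphi$. By Fubini's theorem, the projection of the compact set $\{\Phi_1=\partial_\lb\Phi_1=0\}$ is therefore negligible. For $\mu$ outside it, the solutions $\lb$ are isolated. A countable union completes the proof. \qed

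\appendix
\section{Appendix. Invariant manifolds, and proof of Lemma \ref{Lspiral}}\label{App}

We use the center-stable and strong stable manifold theorems in the following form; see \cite{Va} or \cite[Chapter 1]{CLW}.

\begin{thm}\label{TIM}
There is $\eps_0>0$ with the following property. Consider $X'=AX+f(X)$, where $X=(u,v,Z)\in\R^2\times\CC$ and $A=\operatorname{diag}(1,-1,\I\Lambda)$ with $\Lambda\in\R$. Assume that $f$ is $C^2$ and supported in the unit ball, with $f(0)=0$, $Df(0)=0$, $\sup|Df|\le\eps_0$ and $\|f\|_{C^2}\le L$.

Then the points whose forward orbit is $O(\E^{\tau/4})$ form an invariant $C^2$ graph $u=g(v,Z)$. Those whose forward orbit is $O(\E^{-\tau/2})$ form an invariant $C^2$ graph $(u,Z)=g^{ss}(v)$. Both functions vanish at $0$ together with their derivatives. On the unit ball they are bounded in $C^2$, and their values are Lipschitz functions of $f\in C^1$. The constants depend on $L$ but not on $\Lambda$.
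\end{thm}

The independence of $\Lambda$ is contained in the usual proof. One solves
\[
X(\tau)=\E^{\tau A}\pi X(0)+\int_0^\tau\E^{(\tau-t)A}\pi f(X(t))\,dt-\int_\tau^\infty\E^{(\tau-t)A}(\mathrm{Id}-\pi)f(X(t))\,dt
\]
in exponentially weighted spaces, where $\pi$ is the projection on $(v,Z)$, respectively on $v$. The number $\Lambda$ enters the estimates only through $|\E^{\I\Lambda\tau}|=1$.

By interpolation, $C^2$-bounded graphs which are $C^0$-close are $C^1$-close. For \eqref{limit} with a rotation invariant cutoff, the graphs are rotation invariant, and adding $\I\Lambda Z$ to the equation for $Z$ does not change them. The same is true for the limit of \eqref{Ysys}. This gives the convergence used in Sections \ref{SDiscs} and \ref{SOrigin}.

\begin{proof}[Proof of Lemma \ref{Lspiral}]
Apply the Hartman--Grobman theorem to a Poincar\'e map of $\PP$. Since the multipliers are positive, the flow near $\PP$ is topologically equivalent to
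\[
x'=x,\qquad y'=-y,\qquad \theta'=1,\qquad\theta\in\R/\Z .
\]
We may assume that the branch of $C_u$ is $\{y=0,\ x>0\}$.

Flow the end of $\gamma$ for a fixed long time. This gives a path $(x(t),y(t),\theta(t))$, continuous up to $t=1$, with $x(t)>0$ for $t<1$ and $x(1)=0$. Its orbits reach $\{x=x_0\}$, for a small fixed $x_0>0$, at the points
\[
\bigl(x_0,\ y(t)x(t)/x_0,\ \theta(t)+\log(x_0/x(t))\bigr).
\]
As $t\to1$, the second coordinate tends to $0$ and a lift of the third tends continuously to $+\infty$. So the limit set is the whole circle $\{x=x_0,\ y=0\}$. The flow carries this circle onto $C_u$, and by transversality it carries a neighborhood of it continuously to $\Sigma$. This proves (i).

For (ii), take for $\gamma$ an arc of $C_u$ on the returning side which ends on $C_s$. By (i), $\tilde\gamma(t)$ visits both sides of $C_s$ for $t$ arbitrarily close to $1$. Hence $\tilde\gamma(t_n)\in C_s$ for a strictly increasing sequence $t_n\to1$. The $\gamma(t_n)$ are distinct points of $C_u$, so they lie on distinct connections. These approach the two annuli as $n\to\infty$.
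\end{proof}

\end{document}
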